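\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fzs}{F(2^{\Z^2})}
\newcommand{\gnpq}{\Gamma_{n,p,q}}
\newcommand{\bsft}{\mathfrak{b}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Short Proof of the Twelve Tiles Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Twelve Tiles Theorem of Gao, Jackson, Krohne and Seward uses explicit
finite graphs to characterize the subshifts of finite type that receive a
continuous equivariant map from $\fzs$, the free part of the shift action of
$\Z^2$. We give a short, self-contained proof. For the negative direction we
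write a coding of an irrational rotation around the boundary of each tile. For
the positive direction one maximal independent set divides each orbit into
rectangles, and each rectangle is tiled by cutting it into four parts.
\end{abstract}

\maketitle

\section*{Introduction}

Descriptive combinatorics, which goes back to Kechris, Solecki and Todorcevic
\cite{KST}, asks when a coloring problem on a definable graph has a definable
solution. In \emph{continuous combinatorics} the solution must be continuous.
The basic test space for the group $\Z^2$ is $\fzs$, the free part of the
shift. Proper colorings, matchings and tilings of its orbits are all instances
of one question: given a subshift of finite type $Y$, is there a continuous
equivariant map from $\fzs$ to $Y$?

Gao, Jackson, Krohne and Seward \cite{GJKS} answered this question with their
\emph{Twelve Tiles Theorem}. They glue twelve rectangular grids into a finite
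graph $\gnpq$, and show that the map exists exactly when some $\gnpq$ with
$\gcd(p,q)=1$ has a coloring obeying the rules of $Y$. In that case $\gnpq$ has
such a coloring for all large $p,q$. Bernshteyn \cite{Ber} later found a
characterization by a different family of finite graphs, valid for every
countably infinite group, and the theorem is closely tied to distributed
algorithms \cite{Ber,GR}. The explicit shape of the twelve tiles is what makes
the applications in \cite{GJKS} possible.

The theorem has a \emph{negative direction}, which passes from the continuous
map to the finite colorings, and a \emph{positive direction}, which goes back.
In \cite[\S2.4]{GJKS} the negative direction is proved by planting padded
copies of all the tiles, for all values of the parameters, in one
configuration, and checking by cases that it is hyper-aperiodic (its orbit
closure is free). In \cite[\S2.5]{GJKS} the positive direction starts from the
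orthogonal marker construction of Gao and Jackson \cite{GJ}. A scaffolding is
laid along the marker regions subject to a sparsity condition, and three tiling
algorithms are combined to fill the regions.

Here we prove the full theorem from scratch, using three observations.

First, the tiles need not be placed in a common configuration. Each tile
receives its own configuration of finite support, which codes an irrational
rotation near the boundary of the tile. A small change of angle makes the
rotation close up along every boundary segment. One limit argument then shows
that the continuous map treats equally labeled segments alike.

Second, any two boundary words of the same length can be joined by a strip of
tiles whose height \emph{does not depend on the words}. A rectangle is then
tiled by cutting it into four parts. This replaces the tiling algorithms and
the sparsity condition.

Third, the marker regions can be read off from a single maximal independent
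set, because the separation of their sides can be built into the notion of
independence. No marker or face has to be moved afterwards.

Several ingredients are not new. The plan of the positive direction, to divide
the orbits into rectangles, label their sides and then fill them, is that of
\cite{GJKS}. Lemma~\ref{lem:lift} is also from \cite{GJKS}, and
Lemma~\ref{lem:marker} is a standard fact (see \cite{KST,GJ,Ber}); we prove
both. Covering an orbit by boxes with well separated faces is an idea of
\cite{GJ} that also appears in \cite{HSW,BHK}, and we cut overlapping boxes
into rectangles as in \cite{GJ} and \cite[\S3]{Wang}. In those works the faces
are positioned in a separate step, after the markers have been chosen. Codings
of rotations are classical \cite{MH}.

Section~\ref{sec:basic} fixes notation and Section~\ref{sec:statement} defines
the graphs and states the theorem. The negative and positive directions are
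proved in Sections~\ref{sec:neg} and~\ref{sec:pos}, which are independent of
each other.

\section{Basic definitions and results}\label{sec:basic}

Distances in the plane are measured in the $\ell_\infty$ norm $\|\cdot\|$, and
$e_1,e_2$ are the standard generators of $\Z^2$. Intervals used to describe
subsets of $\Z^2$ are intervals of integers. We identify a positive integer
$\bsft$ with $\{0,\dots,\bsft-1\}$. The group $\Z^2$ acts on $\bsft^{\Z^2}$ by
$(z\cdot x)(u)=x(u+z)$, and $\fzs$ is the subspace of those $x\in2^{\Z^2}$ with
$z\cdot x\neq x$ for all $z\ne0$.

A \emph{pattern} is a map $P\colon[0,k_1)\times[0,k_2)\to\bsft$, and its
\emph{width} is $\max(k_1,k_2)-1$. A \emph{subshift of finite type}
$Y\subseteq\bsft^{\Z^2}$ is given by a finite list of \emph{forbidden
patterns}; it consists of the $y$ such that no $z\cdot y$ extends a forbidden
pattern. The \emph{width} of $Y$ is the largest width on the list.

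Let $E\subseteq\Z^2\setminus\{0\}$ be finite, with $E=-E$. A subset of $\Z^2$
is \emph{$E$-independent} if no two of its points differ by an element of $E$.

\begin{lem}\label{lem:marker}
There is a clopen $M\subseteq\fzs$ such that $M_x=\{z: z\cdot x\in M\}$ is a
maximal $E$-independent set for every $x\in\fzs$.
\end{lem}

\begin{proof}
By freeness, $\fzs$ is covered by basic clopen sets $U_1,U_2,\dots$ with
$U_j\cap E\cdot U_j=\varnothing$. Define clopen sets
$M_j=U_j\setminus E\cdot(M_1\cup\dots\cup M_{j-1})$, and let $M=\bigcup_jM_j$.
The open sets $M$ and $E\cdot M$ are disjoint, and their union contains every
$U_j$. Hence $M$ is clopen, and each $M_x$ is independent and maximal.
\end{proof}

\section{Statement of the twelve tiles theorem}\label{sec:statement}

Fix positive integers $n<p,q$. We use \emph{horizontal letters} $c,d$ and
\emph{vertical letters} $a,b$, with lengths $|a|=|c|=p$ and $|b|=|d|=q$. A
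horizontal or vertical \emph{word} is a nonempty string of letters of that
kind, and its length $|u|$ is the sum of the lengths of its letters.

A \emph{labeled rectangle} is a closed axis-parallel rectangle in $\R^2$ with
integer corners, whose sides are divided into \emph{segments}, each labeled by
a letter of its own direction and length. The endpoints of the segments are
\emph{nodes}. We write $(u,u';v,v')$ for the labeled rectangle whose bottom,
top, left and right sides spell $u,u',v,v'$, reading rightward and upward. The
twelve \emph{tiles} are the following labeled rectangles, the first four being
the \emph{torus tiles}:
\[
\begin{array}{llll}
(c,c;a,a), & (c,c;b,b), & (d,d;a,a), & (d,d;b,b),\\[3pt]
(cd,dc;a,a), & (dc,cd;a,a), & (c^q,d^p;a,a), & (d^p,c^q;a,a),\\[3pt]
(c,c;ab,ba), & (c,c;ba,ab), & (c,c;a^q,b^p), & (c,c;b^p,a^q).
\end{array}
\]

Place a tile $T$ at $[0,W]\times[0,H]$, and let $G_T$ be the grid
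$[0,W+n)\times[0,H+n)\subseteq\Z^2$. It is partitioned into \emph{blocks}:
\begin{itemize}
\item a node $y$ has the block $y+[0,n)^2$, labeled $R_\times$;
\item a segment with label $s$ and initial point $y$ has the block
$y+[n,|s|)\times[0,n)$ if it is horizontal and $y+[0,n)\times[n,|s|)$ if it is
vertical, labeled $R_s$;
\item the \emph{interior block} $[n,W)\times[n,H)$ is unlabeled.
\end{itemize}
The vertices of $\gnpq$ are obtained from the disjoint union of the twelve
grids by identifying points that have the same position in blocks with the same
label. Let $\pi_T\colon G_T\to\gnpq$ be the quotient map. Whenever
$z,z+e_i\in G_T$, the graph $\gnpq$ has an \emph{$e_i$-edge} from $\pi_T(z)$ to
$\pi_T(z+e_i)$. This is the graph of \cite[\S2.3]{GJKS}.

For $A\subseteq\Z^2$, a map $\varphi\colon A\to\gnpq$ is a \emph{homomorphism}
if there is an $e_i$-edge from $\varphi(z)$ to $\varphi(z+e_i)$ whenever
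$z,z+e_i\in A$. Small homomorphic images come from a single tile:

\begin{lem}\label{lem:lift}
Let $A\subseteq\Z^2$ be a rectangle with at most $n+1$ rows and at most $n+1$
columns, and let $\varphi\colon A\to\gnpq$ be a homomorphism. There are a tile
$T$ and $t\in\Z^2$ such that $A+t\subseteq G_T$ and $\varphi(z)=\pi_T(z+t)$ for
all $z\in A$.
\end{lem}

\begin{proof}
Give the blocks of nodes, the blocks of segments and the interior blocks
\emph{dimension} $0$, $1$ and $2$, respectively. A direction $e=\pm e_i$ is
\emph{long} for a block if the block is interior or belongs to a segment
parallel to $e$. Let $z$ lie in a block $B$ of $G_T$, and take a step in
$\gnpq$ from $\pi_T(z)$ in direction $e$, following an $e_i$-edge forward or
backward.
\begin{enumerate}
\item[(a)] If $z+e\in B$ or $e$ is long for $B$, the step ends at $\pi_T(z+e)$.
\item[(b)] Otherwise the step ends in a block of larger dimension.
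\end{enumerate}
Indeed, (a) holds because an interior block has only one copy, and every block
of a segment has an $R_\times$ block at each end. For (b), no two $R_\times$
blocks are adjacent, and the block of a segment can be left sideways only into
an interior block.

Choose $z_0\in A$ so that $\varphi(z_0)$ lies in a block of the largest
possible dimension. After translating $A$, we may assume that $z_0$ lies in a
block $B$ of some $G_T$ and $\varphi(z_0)=\pi_T(z_0)$. By (a), $\varphi=\pi_T$
on the rectangle $A\cap B$. By (b), $A$ sticks out of $B$ only in long
directions.

Any $z\in A\setminus B$ is reached inside $A$ by a shortest path from $A\cap B$
made of a horizontal run followed by a vertical run, each of at most $n$ steps.
The first nonempty run leaves $B$ in a long direction. It enters a block of
thickness $n$ in that direction, and so stays in that block. If both runs are
nonempty, then $B$ is interior and the path starts at a corner of $B$. The
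first run then ends in the top or bottom row of the block of a vertical
segment. The second leaves this block in a long direction and stays in an
$R_\times$ block. So (a) applies to every step, and $\varphi(z)=\pi_T(z)$.
\end{proof}

\begin{defn}
A map $g\colon\gnpq\to\bsft$ \emph{respects} a subshift of finite type $Y$ if
$g\circ\varphi\neq P$ for every forbidden pattern $P$ and every homomorphism
$\varphi\colon\operatorname{dom}(P)\to\gnpq$.
\end{defn}

\begin{thm}[Twelve Tiles Theorem \cite{GJKS}]\label{thm:main}
For a subshift of finite type $Y\subseteq\bsft^{\Z^2}$, the following three
statements are equivalent.
\begin{enumerate}
\item[\rm(1)] Some map $f\colon\fzs\to Y$ is continuous and equivariant.
\item[\rm(2)] For some positive $n$ at least the width of $Y$ and some coprime
$p,q>n$, a map $g\colon\gnpq\to\bsft$ respecting $Y$ exists.
\item[\rm(3)] For every positive $n$ at least the width of $Y$ and all
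sufficiently large $p,q$, a map $g\colon\gnpq\to\bsft$ respecting $Y$ exists.
\end{enumerate}
\end{thm}

Since (2) is a special case of (3), it remains to prove (1)$\Rightarrow$(3) and
(2)$\Rightarrow$(1).

\section{Proof of the negative direction}\label{sec:neg}

Let $f\colon\fzs\to Y$ be continuous and equivariant. Put
$\lambda(z)=\sqrt2\,z_1+\sqrt3\,z_2$. Modulo $1$, the map $\lambda$ is
injective on $\Z^2$ and has dense image. Write $\{t\}$ for the fractional part
of $t\in\R$, and let $\chi(t)=1$ if $\{t\}<\frac12$ and $\chi(t)=0$ otherwise.
A map $P\colon[-w,w]^2\to2$ is \emph{nearly linear} if
\[
P(u)=\chi\bigl(\theta+\lambda(u)+\varepsilon(u)\bigr)
\]
for some $\theta\in[0,1]$ and some errors $|\varepsilon(u)|\le1/w$.

\begin{lem}\label{lem:window}
There is $w\geq1$ such that $f(x)(0)=f(x')(0)$ whenever $x,x'\in\fzs$ have the
same nearly linear restriction to $[-w,w]^2$.
\end{lem}

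\begin{proof}
Otherwise choose a counterexample $x_w,x'_w$, with phase $\theta_w$, for each
$w$. Along a subsequence, $\theta_w\to\theta$, and $x_w$ and $x'_w$ converge to
the same $x\in2^{\Z^2}$. We have $x(u)=\chi(\theta+\lambda(u))$ except at the
finitely many $u$ for which $\chi$ is discontinuous at $\theta+\lambda(u)$.

Let $z\ne0$. Since $\lambda(z)\notin\Z$, there is an open interval of $t$ on
which $\chi(t)\neq\chi(t+\lambda(z))$. Modulo $1$, the number
$\theta+\lambda(u)$ lies in this interval for infinitely many $u$, so
$z\cdot x\neq x$. Thus $x\in\fzs$, and $f(x_w)(0)\ne f(x'_w)(0)$ contradicts
the continuity of $f$ at $x$.
\end{proof}

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(3)} of Theorem~\ref{thm:main}]
Take $w$ from Lemma~\ref{lem:window} and $n$ as in (3). Let $m=n+w$, and let
$p,q\geq2m+w^2$. For $\ell\in\{p,q\}$ let $\rho_\ell\colon\R\to[0,1]$ be $0$ on
$(-\infty,m]$, $1$ on $[\ell-m,\infty)$, and affine in between. Its slope is at
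most $1/w^2$.

For each tile $T$ we define $x_T\in2^{\Z^2}$. If $y+z$ is within distance $m$
of a segment of $T$ running from $y$ to $y+\ell e_i$, put
\begin{equation}\label{eq:code}
x_T(y+z)=\chi\bigl(\lambda(z)-\rho_\ell(z_i)\,\{\lambda(\ell e_i)\}\bigr),
\end{equation}
and let $x_T$ be $0$ at all other points. At \emph{either} endpoint $y'$ of the
segment, \eqref{eq:code} gives
\begin{equation}\label{eq:node}
x_T(y'+z)=\chi(\lambda(z))\qquad\text{for }\|z\|\le m.
\end{equation}
As $p,q>2m$, a point within distance $m$ of two segments is within distance $m$
of a common endpoint. So $x_T$ is well defined. Its support is finite and
contains $0$, hence $x_T\in\fzs$.

Let $z$ lie in a labeled block of $G_T$. Then $z+[-w,w]^2$ is within distance
$m$ of the node or segment to which the block belongs. By \eqref{eq:code} and
\eqref{eq:node}, the restriction of $z\cdot x_T$ to $[-w,w]^2$ depends only on
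the label of the block and the position of $z$ in it. It is nearly linear,
since $\rho_\ell$ changes by at most $1/w$ over a distance $w$. By
Lemma~\ref{lem:window}, the formula
\[
g(\pi_T(z))=f(z\cdot x_T)(0)=f(x_T)(z)\qquad(z\in G_T)
\]
therefore defines a map $g\colon\gnpq\to\bsft$.

If $P$ is forbidden and $\varphi\colon\operatorname{dom}(P)\to\gnpq$ is a
homomorphism, then by Lemma~\ref{lem:lift} the pattern $g\circ\varphi$ is a
restriction of some $t\cdot f(x_T)$. Since $f(x_T)\in Y$, it is not $P$.
\end{proof}

\section{Proof of the positive direction}\label{sec:pos}

Fix $n<p,q$ with $\gcd(p,q)=1$. Every integer $\ell\geq pq$ is then a sum of
$p$'s and $q$'s, and so is the length of a word of either kind.

A \emph{tiling} of the plane, or of a labeled rectangle $S$, is a decomposition
of it into integer translates of the twelve tiles with disjoint interiors, such
that any two segments (of tiles or of $S$) with more than one point in common
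coincide and have the same label. Tilings of labeled rectangles can be glued
wherever their boundary segments match. For example, every $(u,u;v,v)$ is tiled
by an array of torus tiles.

We show how to tile rectangles, then how to divide the orbits into rectangles,
and finally how to convert the resulting tilings into a map to $Y$.

\begin{lem}\label{lem:strip}
There is $k\geq1$ such that $(u,u';a^k,a^k)$ and $(c^k,c^k;v,v')$ can be tiled
for all horizontal words with $|u|=|u'|$ and all vertical words with
$|v|=|v'|$.
\end{lem}

\begin{proof}
The set of tiles is symmetric under exchanging the two directions, so we treat
only horizontal words. Write $u\sim_ju'$ if $(u,u';a^j,a^j)$ can be tiled. This
relation is reflexive and symmetric. Placing rectangles side by side shows that
it is preserved by concatenation, and stacking them shows that
$u\sim_ju'\sim_{j'}u''$ implies $u\sim_{j+j'}u''$.

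We have $cd\sim_1dc$ and $c^q\sim_1d^p$. The first move sorts any word into the
form $c^id^{i'}$. Since $p$ and $q$ are coprime, the second move connects any
two sorted words of equal length. So any two words of equal length are related
by some $\sim_j$. Fix one $j$ that works for the finitely many pairs of length
at most $6pq$. We show that $k=2j$ works for all pairs.

Let $|u|=|u'|=\ell>6pq$. The \emph{cuts} of a word are the lengths of its
initial subwords, including $0$. Choose $0=t_0<t_1<\dots<t_h=\ell$, with all
gaps between $pq$ and $3pq$, so that $t_i$ is a cut of $u$ for even $i$ and of
$u'$ for odd $i$. To do so, let $t_{i+1}$ be the first cut of the required word
that is at least $t_i+pq$, as long as $\ell-t_i>3pq$. This leaves
$\ell-t_{i+1}\geq pq$, because $t_{i+1}\le t_i+2pq$. When $\ell-t_i\le3pq$,
finish with $t_{i+1}=\ell$.

Each gap is the length of a word, so some word $u''$ of length $\ell$ has all
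the $t_i$ as cuts. The common cuts of $u$ and $u''$ split them into
corresponding subwords of equal length at most $6pq$. Hence $u\sim_ju''$.
Likewise $u''\sim_ju'$, and so $u\sim_{2j}u'$.
\end{proof}

Fix this $k$ from now on.

\begin{lem}\label{lem:fill}
Every labeled rectangle of the form $(uc^k,u'c^k;va^k,v'a^k)$ can be tiled.
\end{lem}

\begin{proof}
Cut it as in Figure~\ref{fig:fill}. The parts $(u,u;v,v)$ and
$(c^k,c^k;a^k,a^k)$ are arrays of torus tiles. The parts $(u,u';a^k,a^k)$ and
$(c^k,c^k;v,v')$ are tiled by Lemma~\ref{lem:strip}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[thick] (0,0) rectangle (7,4);
\draw (5,0)--(5,4);
\draw (0,2.6)--(7,2.6);
\node[below] at (2.5,0) {$u$};
\node[below] at (6,0) {$c^k$};
\node[above] at (2.5,4) {$u'$};
\node[above] at (6,4) {$c^k$};
\node[left] at (0,1.3) {$v$};
\node[left] at (0,3.3) {$a^k$};
\node[right] at (7,1.3) {$v'$};
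\node[right] at (7,3.3) {$a^k$};
\node[fill=white,inner sep=2pt] at (2.5,2.6) {$u$};
\node[fill=white,inner sep=2pt] at (6,2.6) {$c^k$};
\node[fill=white,inner sep=2pt] at (5,1.3) {$v$};
\node[fill=white,inner sep=2pt] at (5,3.3) {$a^k$};
\end{tikzpicture}
\caption{Tiling a rectangle in four parts.}\label{fig:fill}
\end{figure}

Next come the marker regions. Put $L=pq+kp$ and $r=5000L$. Call $z\in\Z^2$
\emph{aligned} if one of its coordinates is at distance less than $L$ from
$r\Z$, and let
\[
E=\{z\ne0:\ \|z\|\le r,\ \text{ or }\ \|z\|\le16r\text{ and $z$ is aligned}\}.
\]

\begin{lem}\label{lem:pieces}
Each maximal $E$-independent set determines a decomposition of the plane into
rectangles, called \emph{pieces}, with integer corners, disjoint interiors and
sides at most $4r$, such that:
\begin{enumerate}
\item[\rm(i)] if two distinct corners, of any pieces, lie on one side of a
piece, then they are at distance at least $L$;
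\item[\rm(ii)] the construction commutes with integer translations, and the
pieces containing a point depend only on the part of the set within distance
$6r$ of that point.
\end{enumerate}
\end{lem}

\begin{proof}
Call the points of the set \emph{markers}. For a marker $s$ let $Q_s$ be the
closed square of side $4r$ centered at $s$.

These squares cover the plane. To see this, fix $z\in\Z^2$ and let
$y_t=z+(t,t)$ for $0\le t<r$. The markers within distance $16r$ of some $y_t$
lie in $z+[-16r,17r)^2$. There are at most $33^2$ of them, since markers are
more than $r$ apart. For each such marker $s$, fewer than $4L$ values of $t$
make $y_t-s$ aligned. As $33^2\cdot4L<r$, some $y_t$ is aligned with none of
them. By maximality $y_t-s\in E\cup\{0\}$ for some marker $s$, and this forces
$\|y_t-s\|\le r$. So $Q_s$ contains the unit square $z+[0,1]^2$.

Cut each $Q_s$ into rectangular cells along the lines through the sides of all
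the squares $Q_{s'}$ that meet it. A cell is either contained in a given square
or has interior disjoint from it. Keep as pieces the cells of $Q_s$ that lie in
no $Q_{s'}$ with $s'$ lexicographically smaller than $s$. A point with no
integer coordinate then lies in exactly one piece, cut from the first square
containing it. So the pieces decompose the plane, and (ii) holds.

For (i), note that each coordinate of a corner agrees modulo $r$ with that
coordinate of some marker within distance $6r$ of the corner. Let $y,y'$ be
corners on one side of a piece, with $y_i\ne y'_i$, and let $s,s'$ be such
markers for their $i$th coordinates. Then $\|s-s'\|\le6r+4r+6r=16r$. If $s=s'$,
then $y_i-y'_i$ is a nonzero multiple of $r$. If $s\neq s'$, then
$s-s'\notin E$, so $s-s'$ is not aligned. In both cases $|y_i-y'_i|\geq L$.
\end{proof}

\begin{proof}[Proof of {\rm(2)$\Rightarrow$(1)} of Theorem~\ref{thm:main}]
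Let $g\colon\gnpq\to\bsft$ respect $Y$. For each $\ell\geq L$ fix a horizontal
word $uc^k$ and a vertical word $va^k$ of length $\ell$; these exist because
$\ell-kp\geq pq$. Also fix, up to translation, one tiling of each labeled
rectangle in Lemma~\ref{lem:fill}.

Take $M$ from Lemma~\ref{lem:marker}. Given $x\in\fzs$, apply
Lemma~\ref{lem:pieces} to $M_x$. The corners of all the pieces divide the sides
of the pieces into intervals, which we call \emph{walls}. Two walls with more
than one point in common are equal, and every wall has length at least $L$.
Write along each wall the fixed word of its direction and length. Each side of
a piece is a union of walls, so its word ends in $c^k$ or $a^k$. Thus every
piece is a rectangle as in Lemma~\ref{lem:fill}, and we give it its fixed
tiling. Neighboring pieces carry the same word along a common wall, so we
obtain a tiling of the plane.

For $z\in\Z^2$, let $T+y$ be the tile containing the unit square $z+[0,1]^2$,
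and set $\varphi_x(z)=\pi_T(z-y)$. We claim that
$\varphi_x\colon\Z^2\to\gnpq$ is a homomorphism. Since $z-y$ and $z+e_i-y$ both
lie in $G_T$, it is enough to check that
\[
\varphi_x(z+e_i)=\pi_T(z+e_i-y).
\]
This is the definition if the unit squares at $z$ and $z+e_i$ lie in the same
tile. If not, their common side, which contains $z+e_i$, lies in a segment
shared by their two tiles. A lattice point on a segment belongs to the block of
that segment or of one of its endpoints, with the same label and position in
both tiles. So both tiles send $z+e_i$ to the same vertex of $\gnpq$, and the
claim follows.

Define $f(x)=g\circ\varphi_x$. Since $g$ respects $Y$, no forbidden pattern
occurs in $f(x)$, so $f(x)\in Y$. The construction commutes with translations
and $M_{z\cdot x}=M_x-z$, so $f$ is equivariant. Finally, $\varphi_x(0)$ is
determined by one piece and the corners on its boundary, hence by the part of
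$M_x$ in a fixed bounded set. As $M$ is clopen, $f$ is continuous.
\end{proof}

\end{document}
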